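\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
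\newcommand{\q}{\mathfrak{q}}
\newcommand{\too}{\longrightarrow}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[Norm relations and Stickelberger elements]{Norm relations and the order of vanishing of modular Stickelberger elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergunde and Gehrmann bound the order of vanishing of a Mazur--Tate element from below by the number of split multiplicative primes in its modulus. We derive this bound in about a page from an elementary lemma on norm relations. The same lemma replaces the results of Dasgupta and Spie\ss\ in the case of Hilbert modular forms. In one boundary case a factor $2$ is needed, and an example of conductor $105$ shows that the original statement is false without it.
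\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Fix an elliptic curve $A$ over $\Q$, with conductor $N$, newform $f=\sum a_nq^n$ and N\'eron differential $\omega_A$. Put $\Omega_A^+=\frac12\int_{A(\R)}|\omega_A|$ and
\[
 \lambda(x)=2\pi i\int_{i\infty}^x f(z)\,dz,\qquad [x]=[x]_A=\operatorname{Re}\lambda(x)/\Omega_A^+\qquad (x\in\Q/\Z).
\]
The function $[\,\cdot\,]$ is even, and its values are rational by the theorem of Manin and Drinfeld (cf.~\cite{Ma}, \cite{Dr}). For $M\geq 3$ let $G_M=(\Z/M\Z)^\ast/\{\pm1\}$, write $\sigma_a$ for the class of $a$, and let $I$ be the augmentation ideal of $\Z[G_M]$. Mazur and Tate study in \cite{MT} the Stickelberger element
\[
 \Theta_{A,M}=\frac12\sum_{a\in(\Z/M\Z)^\ast}\left[\frac aM\right]\sigma_a=\sum_{\sigma_a\in G_M}\left[\frac aM\right]\sigma_a .
\]
Let $S_M$ consist of the primes $p\mid M$ at which the reduction of $A$ is split multiplicative. In the formulation of \cite{BG} their prediction reads as follows.

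\begin{conjecture}[Mazur--Tate]
If a subring $\mathcal R\subseteq\Q$ contains all $[x]$, then $\Theta_{A,M}\in I^{\rank A(\Q)+|S_M|}\otimes\mathcal R$.
\end{conjecture}

The main theorem of Bergunde and Gehrmann \cite{BG} accounts for the term $|S_M|$. It asserts that $\Theta_{A,M}\in I^{|S_M|}\otimes\LL$ for every free $\Z$-module $\LL\subset\C$ of rank one containing all $[x]$. They lift the modular symbol to a cohomology class with values in the dual of a product of Steinberg representations. Then they apply a cup product formula of Dasgupta and Spie\ss\ \cite{DS}, which refines earlier work of Spie\ss\ \cite{Sp}. We show that the Hecke relations and a few lines of linear algebra are enough. It also turns out that the assertion has to be corrected at the prime $2$.

\begin{defi}
Let $M'$ be the largest divisor of $M$ prime to $S_M$. The pair $(A,M)$ is \emph{exceptional} if $M'\leq2$, $|S_M|\geq2$ and $A(\Q)$ has a point of order $2$.
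\end{defi}

\begin{theorem}
The numbers $[x]$ lie in a free $\Z$-module of rank one. Let $\LL\subseteq\C$ be any subgroup containing them.
\begin{enumerate}[(i)]
\item If $(A,M)$ is not exceptional, then $\Theta_{A,M}\in I^{|S_M|}\otimes\LL$.
\item In all cases $2\,\Theta_{A,M}\in I^{|S_M|}\otimes\LL$.
\item The factor $2$ cannot be dropped. For $A\colon y^2+xy+y=x^3-8x-7$ and $M=21$ all $[x]$ are integers and $|S_M|=2$, but $\Theta_{A,M}\notin I^2$.
\end{enumerate}
\end{theorem}

In particular, the conjecture holds in rank $0$ whenever $|A(\Q)_{\mathrm{tors}}|$ is invertible in $\mathcal R$. Llerena-C\'ordova \cite{LC} proposed this hypothesis on the basis of numerical counterexamples of prime modulus, which concern positive rank or the leading term and do not conflict with \cite{BG}. A factor $2$ also occurs for totally real extensions in Theorem~1 of \cite{DS}.

The idea of getting trivial zeros from norm relations is not new. The closest arguments we know are the inductions of Hayes \cite{Ha} and Darmon \cite[\S8]{Da} (see also \cite[\S6]{MR}), and Ota's elementary proof of the above bound for squarefree $M$ over a ring in which $2$, $3$ and certain further primes are inverted \cite[Theorem 7.1]{Ota}. Families with norm relations are studied abstractly in the theory of universal distributions (cf.~\cite{Ku}, \cite{Ou}). By much deeper methods Bullach and Honnor \cite{BH} prove the $p$-part of the whole conjecture for $p>3$, under hypotheses that include a large Galois image. What we add is Lemma~\ref{key}: in any \emph{flat} module, a family with norm relations is a sum of families for which the bound is evident. This needs neither a product decomposition of the Galois group nor an inverted prime, and it applies to cocycles as well as to elements of group rings.

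The article has two chapters. Chapter 1 proves the theorem and uses no cohomology. Chapter 2 applies the same lemma to Hilbert modular forms over a totally real field $F$. It gives the generalization \cite[Theorem 2.10]{BG}, with a similar correction at $2$ (see Theorem~\ref{hilbert}). That statement involves a multiplier $r$, and ours allows every $r$ with the lifting property on which the proof in \cite{BG} rests. We fall short of \cite{BG} in one respect. Their explicit ideal of multipliers is recovered in full only if $F=\Q$ or at most one Steinberg prime divides the modulus. Otherwise we show that some $r\neq0$ works for all moduli, and that $r=1$ works at the odd primes $p$ where the residual representation is irreducible over $F(\mu_p)$. Remark~\ref{gap} explains what is left open.

\bigskip
\textbf{Notions and Notations.} Tensor products are over $\Z$. For a finite abelian group $H$ we write $I(H)$ for the augmentation ideal of $\Z[H]$. If $\LL$ is a torsion-free abelian group and $J\subseteq\Z[H]$ is an ideal, we put $\LL[H]=\Z[H]\otimes\LL$ and identify $J\otimes\LL$ with $J\cdot\LL[H]$. The group of all maps from a set $X$ to $\LL$ is $C(X,\LL)$. A group acting on $X$ acts on it by $(y\phi)(x)=\phi(y^{-1}x)$. Numbered references to \cite{BG}, \cite{DS} and \cite{Ota} are to the arXiv texts.

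\section{Modular symbols}

\subsection{Generalities on norm relations}
This section contains the one algebraic fact on which all our bounds depend.

Let $S$ be a finite set and $H=\prod_{v\in S}H_v$ a product of finite abelian groups. Let $\nu_v\in\Z[H]$ be the sum of the elements of $H_v$.

\begin{Lemma}\label{key}
Let $Z$ be a flat $\Z[H]$-module with commuting $\Z[H]$-linear endomorphisms $P_v$, $v\in S$. Let $(z_D)_{D\subseteq S}$ be a family in $Z$ such that
\begin{equation}\label{norm}
 z_D\text{ is fixed by }H_v\text{ for }v\in D,\qquad \nu_vz_D=P_vz_{D\cup\{v\}}\text{ for }v\notin D.
\end{equation}
Then $z_\emptyset\in JZ$, where $J=\prod_{v\in S}\bigl(I(H_v),P_v\bigr)$.
\end{Lemma}

\begin{proof}
Write $\nu_D$ and $P_D$ for the products over $v\in D$. The elements of $Z$ that are fixed by $H_v$ for $v\in D$ and killed by $\nu_v$ for $v\notin D$ are exactly those of
\[
 \nu_D\prod_{v\notin D}I(H_v)\,Z.
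\]
This is clear for $Z=\Z[H]=\bigotimes_v\Z[H_v]$, where the condition at $v$ cuts out the $\Z$-direct summand $\Z\nu_v$, respectively $I(H_v)$, of the factor $\Z[H_v]$. It follows in general because flat base change preserves kernels.

Now suppose that $z_C=0$ for all $C\supsetneq D$. By \eqref{norm} and the above, $z_D=\nu_Dy$ for some $y\in\prod_{v\notin D}I(H_v)Z$. Put
\[
 z'_C=\nu_CP_{D\setminus C}\,y\quad\text{if }C\subseteq D,\qquad z'_C=0\quad\text{otherwise}.
\]
This family satisfies \eqref{norm}, since $\nu_vy=0$ for $v\notin D$. Moreover $z'_D=z_D$ and $z'_\emptyset=P_Dy\in JZ$. Subtracting it makes $z_D$ zero, affects only the subsets of $D$, and does not change $z_\emptyset$ modulo $JZ$. After doing so for every $D$, in order of decreasing cardinality, we have $z_\emptyset=0$.
\end{proof}

\subsection{Stickelberger elements of elliptic curves}
We prove the theorem of the introduction, except for part (iii).

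Modulo the periods of $f$, the number $\lambda(x)$ depends only on the cusp of $X_0(N)$ defined by $x$. So the $[x]$ generate a finitely generated subgroup of $\Q$, which gives the first claim. Besides evenness we need only the Hecke relations (cf.~\cite[Chapter I, \S4]{MTT})
\begin{equation}\label{hecke}
 \sum_{py=x}[y]=[x]\quad(p\in S_M),\qquad \sum_{\ell y=x}[y]=a_\ell[x]-[\ell x]\quad(\ell\nmid N).
\end{equation}

Put $S=S_M$ and $H_p=(\Z/p^{\ord_p(M)}\Z)^\ast$. Then $H=\prod_{p\in S}H_p$ is the group of classes in $(\Z/M\Z)^\ast$ congruent to $1$ modulo $M'$. Let
\[
 \widetilde G=G_M\quad\text{if }M'\geq3,\qquad \widetilde G=(\Z/M\Z)^\ast\quad\text{if }M'\leq2 .
\]
In both cases $H$ embeds into $\widetilde G$, so $Z=\LL[\widetilde G]$ is flat over $\Z[H]$. For $D\subseteq S$ let $M_D$ be the largest divisor of $M$ prime to $D$, and put
\[
 z_D=\sum_{\sigma_a\in\widetilde G}[a/M_D]\,\sigma_a,\qquad P_p=1-\sigma_{\tilde p},
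\]
where $\tilde p$ is a unit modulo $M$ congruent to $p$ modulo $M_{\{p\}}$.

Clearly $H_p$ fixes $z_D$ if $p\in D$. If $p\notin D$, write $M_D=p^nm$ with $p\nmid m$. As $h$ runs through $H_p$, the point $y=ha/M_D$ runs through those solutions of $p^ny=a/m$ that are not solutions of $p^{n-1}y=\tilde p^{-1}a/m$. Iterating \eqref{hecke} we get
\[
 \sum_{h\in H_p}[ha/M_D]=[a/m]-[\tilde p^{-1}a/m],
\]
which is \eqref{norm}. Lemma~\ref{key} gives $z_\emptyset\in I(\widetilde G)^{|S|}\otimes\LL$. The image of $z_\emptyset$ in $\LL[G_M]$ is $\Theta_{A,M}$ if $M'\geq3$ and $2\Theta_{A,M}$ otherwise. This proves (ii), and it proves (i) for $M'\geq3$.

If $|S|\leq1$, then $Q=\LL[G_M]/(I^{|S|}\otimes\LL)$ is torsion-free, so (i) follows from (ii). Suppose finally that $A(\Q)[2]=0$. Then $\Gal(\Q(A[2])/\Q)$ has an element of order $3$, and Chebotarev's theorem gives a prime $\ell\nmid 2MN$ with $a_\ell$ odd. Part (i) is already known for the modulus $M\ell$. By \eqref{hecke} the image of $\Theta_{A,M\ell}$ in $\LL[G_M]$ is $u\,\Theta_{A,M}$ with $u=a_\ell-\sigma_\ell-\sigma_\ell^{-1}$. Hence the class of $\Theta_{A,M}$ in $Q$ is killed by $u$, by $2$ and by $I^{|S|}$. As $u$ has odd augmentation, these generate the unit ideal, and (i) follows. \qed

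\subsection{The exceptional case}\label{example}
We prove part (iii) of the theorem by a parity argument on the cusps of $X_0(105)$.

The following data on the curve $A_1\colon y^2+xy+y=x^3-3x+1$, labelled 105a1, are taken from the tables \cite{Cr}, \cite{LMFDB}. It is optimal with Manin constant $1$, has discriminant $105>0$, and has split multiplicative reduction at $3$, $5$ and $7$. Moreover
\[
 A_1(\Q)=\{0,(1,-1)\},\qquad \lambda(0)=L(A_1,1)=\tfrac12\Omega_{A_1}^+\approx1.466 .
\]
Let $\Lambda=\Omega^+_{A_1}\Z+i\Omega^-_{A_1}\Z$ be its N\'eron lattice. The cusps of $X_0(105)$ are rational, so every $\lambda(x)$ defines a point of $A_1(\Q)\subset\C/\Lambda$. The non-zero point is represented by $\lambda(0)$. Therefore
\[
 \lambda(x)\in\Lambda'=\tfrac12\Omega^+_{A_1}\Z+i\Omega^-_{A_1}\Z\qquad\text{for all }x\in\Q .
\]
V\'elu's formulas for $A=A_1/A_1(\Q)$ give the minimal equation $y^2+xy+y=x^3-8x-7$, so $\Lambda'$ is the N\'eron lattice of $A$. Consequently $[x]=[x]_A$ is an integer, and $[0]=1$. The parity of $[x]$ depends only on the cusp of $x$, that is, on the greatest common divisor $t$ of $105$ and the denominator of $x$. Call this parity $\psi(t)\in\Z/2\Z$.

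We have $\psi(1)=1$. Relation \eqref{hecke} at $x=0$ and evenness give $[\frac13]=0$ and $[\frac17]+[\frac27]+[\frac37]=0$, whence $\psi(3)=\psi(7)=0$. The Atkin--Lehner matrix $w=\mat{36}{1}{105}{3}$ acts on $f$ by $-a_3=-1$, so $[wx]+[x]$ is independent of $x$. Since $w(0)=\frac13$ and $w(\frac17)=\frac{43}{126}$, we get $\psi(21)+\psi(7)=\psi(3)+\psi(1)$. Thus $\psi(21)=1$, and all six coefficients of $\Theta_{A,21}$ are odd.

Let $\chi$ be the quadratic character of $G_{21}\cong\Z/6\Z$. By (ii) the element $\Theta_{A,21}$ has augmentation zero, so
\[
 \chi(\Theta_{A,21})=2\left(\left[\tfrac1{21}\right]+\left[\tfrac4{21}\right]+\left[\tfrac5{21}\right]\right)\equiv2\pmod4 .
\]
But $\chi(I^2)=4\Z$. Hence $\Theta_{A,21}\notin I^2$. \qed

\section{Automorphic forms}

\subsection{Cohomology and Hecke operators}
We recall the Stickelberger elements of \cite{BG} and compute their norm relations.

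Let $F$ be totally real of degree $d$, with ring of integers $\OO$, finite adeles $\A^\infty$, ideles $\I$ and set of real places $S_\infty$. Fix a uniformizer $\varpi_\q$ at each prime $\q$. For a non-zero ideal $\m\subseteq\OO$ let $U(\m)\subset\I$ consist of the ideles that are positive at the real places and are units congruent to $1$ modulo $\m$ at the finite places. Put $\Cl_\m=\I/F^\ast U(\m)$ and $E_\m=F^\ast\cap U(\m)\cong\Z^{d-1}$, and write $E_+=E_\OO$.

Let $G=\PGL_2$ and $\iota(x)=\mat x001$. Fix a level $\n$ and a character $\epsilon=\prod\epsilon_v\colon F_\infty^\ast\to\{\pm1\}$, and put $Y=G(\A^\infty)/K_0(\n)$. For a torsion-free abelian group $\LL$ let
\[
 \Ah(\LL)=C\bigl(Y,\Hom(\Div_0(\PP(F)),\LL)\bigr),
\]
with the natural action of $G(F)$ twisted by $\epsilon\circ\det$. The Hecke operator at a prime $\q\mid\n$ is
\[
 T_\q\phi(g)=\sum_{a\in\OO/\q}\phi\bigl(g\mat{\varpi_\q}a01\bigr).
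\]
If $\q\nmid\n$, there is the further summand $\phi(g\,\iota(\varpi_\q^{-1}))$.

\begin{Def}
Let $S$ be a set of primes each dividing $\n$ exactly once. We write $\Ah_S(\LL)\subseteq\Ah(\LL)$ for the submodule fixed by all $T_\q$, $\q\in S$, and put
\[
 \MM_S(\LL)=H^{d-1}(G(F),\Ah_S(\LL)).
\]
The elements of $\MM(\LL)=\MM_\emptyset(\LL)$ are the modular symbols of level $\n$ and sign $\epsilon$.
\end{Def}

Let $g_\m\in G(\A^\infty)$ have component $\mat{\varpi_\q^n}101$ where $n=\ord_\q(\m)>0$, and component $1$ elsewhere. Since $g_\m^{-1}\iota(u^\infty)g_\m\in K_0(\n)$ for $u\in U(\m)$, there is an $F^\ast$-equivariant map
\[
 \Delta_\m\colon\Ah(\LL)\too C(\I/U(\m),\LL),\qquad
 \Delta_\m\phi(x)=\epsilon(x_\infty)\,\phi(\iota(x^\infty)g_\m)\bigl((0)-(\infty)\bigr).
\]
Let $L/F$ be a finite abelian extension with group $\G$ whose reciprocity map $\rec\colon\I\to\G$ is trivial on $U(\m)$. Fix a generator $\eta$ of $H_{d-1}(E_+,\Z)$ and a union $\mathcal F\subset\I$ of cosets of $U(\OO)$, one for each narrow ideal class. The map
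\begin{equation}\label{sum}
 C(\I/U(\m),\LL)\too\LL[\G],\qquad \phi\longmapsto\sum_{x\in\mathcal F/U(\m)}\phi(x)\rec(x)
\end{equation}
is $E_+$-invariant. Given $\kappa\in\MM(\LL)$, restrict $\Delta_\m\kappa$ to $E_+$, apply \eqref{sum} and pair with $\eta$. The result is the element $\Theta_\m(L/F,\kappa)\in\LL[\G]$ of \cite[Definition 1.11]{BG}.

The $E_+$-orbits in $\mathcal F/U(\m)$ correspond to the elements of $\Cl_\m$, and all stabilizers equal $E_\m$. On cohomology, summation over an orbit is the corestriction of evaluation at one of its points. The projection formula therefore gives
\begin{equation}\label{theta}
 \Theta_\m(L/F,\kappa)=\sum_{x\in\Cl_\m}\langle\Delta_\m\kappa,x\rangle_\m\rec(x).
\end{equation}
Here $\langle c,x\rangle_\m\in\LL$ is obtained by restricting $c$ to $E_\m$, evaluating at $x$ and pairing with the transfer of $\eta$. If $c$ is a cohomology class of a group $\Gamma$ with $E_\m\subseteq\Gamma\subseteq F^\ast$, this number depends only on $\Gamma x$, because $\Gamma$ acts trivially on its own cohomology.

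\begin{Lemma}\label{local}
Let $\q\nmid\m$ and $n\geq1$. Let $\nu_\q$ be the sum of the elements of $(\OO/\q^n)^\ast\subset\I/U(\m\q^n)$.
\begin{enumerate}[(i)]
\item If $\q\mid\n$, then $\nu_\q\Delta_{\m\q^n}=\Delta_\m T_\q^n-\varpi_\q^{-1}\Delta_\m T_\q^{n-1}$.
\item If $\q\nmid\n$ and $n=1$, then $\nu_\q\Delta_{\m\q}=\Delta_\m T_\q-(\varpi_\q^{-1}+\varpi_\q)\Delta_\m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\varpi=\varpi_\q$. For $\q\mid\n$ the operator $T_\q^n$ is the sum of the right translations by $\mat{\varpi^n}a01$, $a\in\OO/\q^n$. If $a$ is a unit, this matrix is $\iota(a)\mat{\varpi^n}101\iota(a)^{-1}$ with $\iota(a)\in K_0(\n)$, and these terms contribute $\nu_\q\Delta_{\m\q^n}$ to $\Delta_\m T_\q^n$. If $a=\varpi b$, it is $\iota(\varpi)\mat{\varpi^{n-1}}b01$, and these terms contribute $\varpi^{-1}\Delta_\m T_\q^{n-1}$. In (ii) the further summand of $T_\q$ contributes $\varpi\Delta_\m$.
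\end{proof}

\subsection{Flatness of cocycles}
If $F\neq\Q$, global units may prevent the inertia groups from forming a direct product in $\Cl_\m$. We therefore apply Lemma~\ref{key} to cocycles rather than to their classes.

For a prime $\q$ let $I_\q\subseteq\Z[\G]$ be the ideal generated by the elements $\rec(x)-1$, $x\in F_\q^\ast$. For $v\in S_\infty$ let $\sigma_v$ be the image of $-1\in F_v^\ast$ in $\G$, and let $I_v$ be generated by $1+\epsilon_v(-1)\sigma_v$. These are the ideals $I_\q$ and $I_v^{-\epsilon_v(-1)}$ of \cite{BG}. From now on all primes in $S$ divide $\m$, and $\m_D$ denotes the part of $\m$ prime to $D\subseteq S$. We fix $\Sigma\subseteq S_\infty$ such that
\begin{equation}\label{hyp}
 \Sigma\neq S_\infty\quad\text{or}\quad\m_S\nmid2 .
\end{equation}

\begin{Proposition}\label{vanish}
If $\kappa\in\MM(\LL)$ comes from $\MM_S(\LL)$, then
\[
 \Theta_\m(L/F,\kappa)\in\Bigl(\prod_{v\in S\cup\Sigma}I_v\Bigr)\otimes\LL .
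\]
\end{Proposition}

\begin{proof}
Put $W=\prod_{v\in S\cup\Sigma}F_v^\ast$ and $\Gamma=F^\ast\cap WU(\m)$. The group $\Gamma$ consists of $S$-units, and by \eqref{hyp} it does not contain $-1$. So it is free abelian of finite rank, and $\Z$ has a finite resolution $R_\bullet$ by finitely generated free $\Z[\Gamma]$-modules. Let $X\subseteq\I/U(\m)$ be a union of $W$-orbits, one from each $F^\ast W$-orbit. Then $\Gamma$ acts on $X$ with stabilizers $E_\m$, and $X/\Gamma=\Cl_\m$. Let $Z$ be the $W$-module of $(d-1)$-cocycles of the complex
\[
 C^\bullet=\Hom_\Gamma(R_\bullet,C(X,\LL)).
\]

Put $H_\q=(\OO/\q^{\ord_\q(\m)})^\ast$ for $\q\in S$ and $H_v=\{\pm1\}$ for $v\in\Sigma$. Their product $H$ acts freely on $X$. Hence $C(X,\LL)\cong\Z[H]\otimes C(X/H,\LL)$ is flat over $\Z[H]$, and so is each $C^i$. By Shapiro's lemma $H^i(C^\bullet)=\prod_{X/\Gamma}H^i(E_\m,\LL)$, which vanishes for $i\geq d$. Thus
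\[
 0\too Z\too C^{d-1}\too C^d\too\cdots\too0
\]
is a finite exact sequence. The kernel of a surjection of flat modules is flat, so $Z$ is flat. For $v\in\Sigma$ we now let the generator of $H_v$ act as $-\epsilon_v(-1)$ times the translation by $-1\in F_v^\ast$. This twists by an automorphism of $\Z[H]$ and preserves flatness.

Represent the restriction of $\kappa$ to $\Gamma$ by a cocycle $c\colon R_{d-1}\to\Ah_S(\LL)$. Define elements of $Z$ by
\[
 z_D=(\Delta_{\m_D}\circ c)|_X\quad\text{if }D\subseteq S,\qquad z_D=0\quad\text{if }D\subseteq S\cup\Sigma\text{ meets }\Sigma .
\]
Put $P_\q=1-\varpi_\q^{-1}$ for $\q\in S$ and $P_v=0$ for $v\in\Sigma$. Then \eqref{norm} holds at $\q\in S$ by Lemma~\ref{local}~(i). It holds at $v\in\Sigma$ because translation by $-1\in F_v^\ast$ multiplies $z_D$ by $\epsilon_v(-1)$. So Lemma~\ref{key} gives $z_\emptyset\in\prod_v(I(H_v),P_v)Z$.

The map $\theta\colon Z\to\LL[\G]$, $z\mapsto\sum_{x\in X/\Gamma}\langle z,x\rangle_\m\rec(x)$, satisfies $\theta(wz)=\rec(w)\theta(z)$ for $w\in W$. It therefore sends $\prod_v(I(H_v),P_v)Z$ into $(\prod_vI_v)\otimes\LL$. By \eqref{theta} it sends $z_\emptyset$ to $\Theta_\m(L/F,\kappa)$.
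\end{proof}

\subsection{Integrality and invariant lifts}
It remains to see which multiples of the modular symbol of a newform satisfy the hypothesis of Proposition~\ref{vanish}.

Let $\pi$ be a cuspidal automorphic representation of $G$ of parallel weight $2$ and conductor $\n$. Let $\OO_\pi$ be the ring of integers of its field of definition and $\Phi$ a newform of $\pi$. The Eichler--Shimura map attaches to $\Phi$ a class $\kappa_\Phi\in\MM(\C)$, and we put $\Theta_\m=\Theta_\m(L/F,\kappa_\Phi)$. As in \cite{BG}, let $\LL\subset\C$ be a free $\OO_\pi$-module of rank one such that $\kappa_\Phi$ is the image of some $\kappa\in\MM(\LL)$. Let $S$ be a set of primes $\q\mid\m$ at which $\pi_\q$ is the Steinberg representation. These divide $\n$ exactly once and satisfy $T_\q\Phi=\Phi$.

\begin{Def}
Let $\mathfrak c_S\subseteq\OO_\pi$ be the ideal of all $r$ such that $r\kappa_\Phi$ lies in the image of $\MM_S(\LL)\to\MM(\C)$.
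\end{Def}

For given $S$ this ideal does not depend on $L$ or $\m$. The multipliers in \cite{BG} are taken from an explicit ideal $\mathfrak a_S$. For $S=\{\q\}$ it is the product of two annihilators: that of the $2$-torsion of $\MM(\OO_\pi)$, and that of the torsion of the corresponding module of level $\n\q^{-1}$.

\begin{Lemma}\label{lift}
\begin{enumerate}[(i)]
\item If $F=\Q$ or $S=\emptyset$, then $\mathfrak c_S=\OO_\pi$.
\item In all cases $\mathfrak c_S\neq0$.
\item If $|S|=1$, then $\mathfrak a_S\subseteq\mathfrak c_S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $S=\emptyset$ there is nothing to show. For $F=\Q$ the cohomological degree is $0$, so $\kappa$ is an invariant function, and it is fixed by the $T_\q$ because $\kappa_\Phi$ is.

(ii) Up to the twist by $\epsilon$ we have $\Ah(\LL)=\Hom(B,\LL)$, where $B$ is the kernel of the surjection $\Z[Y\times\PP(F)]\to\Z[Y]$. The group $G(F)$ has finitely many orbits on both sets. The stabilizers are arithmetic groups, hence of type $\mathrm{FP}_\infty$ by \cite[\S11.1]{BS}. So $B$ has a resolution by finitely generated free $\Z[G(F)]$-modules. It follows that the groups $H^i(G(F),\Ah(\Z))$ are finitely generated, and that their formation commutes with tensoring by a torsion-free group.

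The same holds for $\Ah_S$, by induction and the five lemma, once we know that
\begin{equation}\label{ses}
 0\too\Ah_{D\cup\{\q\}}\too\Ah_D\xrightarrow{\,T_\q-1\,}\Ah_D\too0\qquad(\q\in S\setminus D)
\end{equation}
is exact for all coefficients. An element of $\Ah_D$ is a function $\phi$, with values in some abelian group, on the oriented edges of the Bruhat--Tits tree at $\q$. The value $T_\q\phi(e)$ is the sum of $\phi$ over the edges that continue $e$ without backtracking. To solve $T_\q\phi-\phi=\psi$, fix a root. The edges pointing away from the root have disjoint non-empty sets of continuations, which again point away from it. So $\phi$ can be chosen on these edges recursively. For an edge $e$ pointing towards the root, the equation at $e$ then determines $\phi(e)$ by induction on the distance.

Next, $\kappa_\Phi$ comes from $\MM_S(\C)$. Indeed, the Eichler--Shimura map views $\Phi$ as a function on $Y$ with values in differential forms, and applies the functor $C(Y,-)$ to a morphism and a quasi-isomorphism of complexes of $\C$-vector spaces (cf.~\cite[\S2.1]{BG}). The subfunctor of functions fixed by the $T_\q$, $\q\in S$, is $\Hom_\C(V,-)$ for a quotient $V$ of $\C[Y]$, hence exact. As $\Phi$ is fixed, the construction can be carried out with this subfunctor.

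Let $Q$ be the cokernel of $\MM_S(\Z)\to\MM(\Z)$. We have shown that $Q$ is finitely generated and that the image of $\kappa$ in $Q\otimes\LL$ vanishes in $Q\otimes\C$. So this image lies in $Q_{\mathrm{tors}}\otimes\LL$, and the exponent of $Q_{\mathrm{tors}}$ belongs to $\mathfrak c_S$.

(iii) Here we follow the idea of \cite{BG}. Let $W_\q$ be the Atkin--Lehner involution and $\Tr_\q$ the trace to level $\n\q^{-1}$. Both $1+W_\q$ and $\Tr_\q$ kill $\kappa_\Phi$, so they send its integral preimages to torsion classes. Let $r_1$ and $r_2$ lie in the two annihilators. If $\MM(\LL)$ has $2$-torsion, then $2\mid r_1$ by base change from $\Z$, and we put $\kappa'=\frac{r_1}2(1-W_\q)\kappa$. If not, torsion classes can be halved uniquely, and we put $\kappa'=r_1(\kappa-\frac12(1+W_\q)\kappa)$. In both cases $\kappa'$ is a preimage of $r_1\kappa_\Phi$ with $W_\q\kappa'=-\kappa'$ and $\Tr_\q(r_2\kappa')=0$. The identity $T_\q=\Tr_\q W_\q-W_\q$ at level $\n$ shows that $T_\q$ fixes $r_2\kappa'$. By \eqref{ses} this class comes from $\MM_S(\LL)$.
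\end{proof}

\begin{Theorem}\label{hilbert}
Let $r\in\mathfrak c_S$. If $\m_S\nmid2$, then
\begin{equation}\label{main}
 r\,\Theta_\m\in\Bigl(\prod_{v\in S\cup S_\infty}I_v\Bigr)\otimes\LL .
\end{equation}
If $\m_S\mid2$, this holds after omitting any one real place from the product, and it also holds after replacing $r$ by $2r$.
\end{Theorem}

\begin{proof}
All but the last claim is Proposition~\ref{vanish}. If $v$ is the omitted place, then $\sigma_v\Theta_\m=\epsilon_v(-1)\Theta_\m$ by \eqref{theta}. Hence $2\Theta_\m=(1+\epsilon_v(-1)\sigma_v)\Theta_\m$, which supplies the factor $I_v$.
\end{proof}

For totally real $L$ and trivial $\epsilon$ we have $I_v=(2)$ at the real places, so \eqref{main} gives $2^{-d}r\,\Theta_\m\in I(\G)^{|S|}\otimes\LL$. Taking $S=\emptyset$ shows that $2^{-d}\Theta_\m\in\LL[\G]$ if $\m\nmid2$.

\begin{Remark}\label{gap}
Theorem 2.10 of \cite{BG} asserts \eqref{main} for all $\m$ and all $r\in\mathfrak a_S$.
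\begin{enumerate}[(i)]
\item A correction for $\m_S\mid2$ is unavoidable. For the curve of Section~\ref{example}, with $L=F=\Q$, $\m=(1)$ and $\LL=\Z$, the assertion would say that $[0]=1$ is even.
\item The only property of $r$ used in \cite{BG} is that $r\kappa_\Phi$ has an integral $S$-special lift. Every such $r$ lies in $\mathfrak c_S$, since a special lift is evaluated at the characteristic functions of the $\OO_\q$, and these are fixed by $T_\q$. So Lemma 2.9 of \cite{BG}, which we have not used, would give $\mathfrak a_S\subseteq\mathfrak c_S$ in general. We could not verify its induction step for $F\neq\Q$ and $|S|\geq2$. The class lifted there has trace zero, but the exact sequence invoked also requires $W_\q$ to act on it by $-1$. In that range we claim \eqref{main} for $r\in\mathfrak a_S$ only at the primes not dividing $\mathfrak c_S$ and at those covered by Proposition~\ref{aux}.
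\end{enumerate}
\end{Remark}

\subsection{Auxiliary primes}
As a complement we remove the multiplier at most primes of $\OO_\pi$ where the residual representation is irreducible. Following an idea of Chevalley \cite{Ch}, we enlarge the modulus until the units cause no trouble.

Let $a_{\mathfrak l}$ be the eigenvalue of $T_{\mathfrak l}$ on $\Phi$, and let $\mathfrak P$ be a prime of $\OO_\pi$ above $p$. By \cite{Ta} there is a continuous representation $\bar\rho\colon\Gal(\overline F/F)\to\GL_2(\overline{\mathbb F}_p)$ that is unramified at each $\mathfrak l\nmid p\n$, with trace of Frobenius $a_{\mathfrak l}\bmod\mathfrak P$.

\begin{Proposition}\label{aux}
Suppose that $p$ is odd and that $\bar\rho$ is irreducible over $F(\mu_p)$. Then for every $\m$ the inclusion \eqref{main} holds with $r=1$ after localizing at $\mathfrak P$.
\end{Proposition}

\begin{proof}
Since $p$ is odd, the real places can be treated as in the proof of Theorem~\ref{hilbert}. Let $\mathfrak M$ be a maximal ideal of $\OO_\pi[\G]$ above $\mathfrak P$, given by a character $\chi\colon\G\to\overline{\mathbb F}_p^\ast$. It suffices to find an element outside $\mathfrak M$ that multiplies $\Theta_\m$ into $(\prod_{\q\in S}I_\q)\otimes\LL$. Let $H=\prod_{\q\in S}H_\q$, and choose $p^n>1$ killing its Sylow $p$-subgroup.

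Let $u\in E_+\setminus E_+^{p^n}$ and put $F_1=F(\mu_{p^n})$, $F_2=F_1(u^{1/p^n})$. Complex conjugation acts on $\mu_{p^n}$ by inversion, so $H^1(F_1/F,\mu_{p^n})=0$ and $F_2\neq F_1$. As $F_2/F(\mu_p)$ is a Galois $p$-extension and $p$ is odd, Clifford's theorem shows that $\bar\rho$ stays irreducible over $F_2$. Matrix coefficients of distinct irreducible representations are linearly independent, so $\operatorname{tr}\bar\rho-\chi-\chi^{-1}$ does not vanish identically on any coset of $\Gal(\overline F/F_2)$. Apply Chebotarev's theorem to a non-trivial coset in $\Gal(\overline F/F_1)$. We get infinitely many primes $\mathfrak l\nmid p\m\n$ such that $u$ is not a $p^n$-th power modulo $\mathfrak l$ and
\[
 e_{\mathfrak l}=a_{\mathfrak l}-\rec(\varpi_{\mathfrak l})-\rec(\varpi_{\mathfrak l})^{-1}\notin\mathfrak M .
\]

Let $\mathfrak b$ be a product of distinct such primes, one for each non-trivial class in $E_+/E_+^{p^n}$. The kernel of $H\to\Cl_{\m\mathfrak b}$ comes from $E_{\mathfrak b}\subseteq E_+^{p^n}$, so its order is prime to $p$. Hence $Z=\Z_{(p)}\otimes\LL[\Cl_{\m\mathfrak b}]$ is flat over $\Z[H]$. By Lemma~\ref{local}~(i) the elements
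\[
 z_D=\sum_{x\in\Cl_{\m\mathfrak b}}\langle\Delta_{\m_D\mathfrak b}\kappa_\Phi,x\rangle_{\m\mathfrak b}\cdot x\in Z
\]
satisfy \eqref{norm} with $P_\q=1-\varpi_\q^{-1}$. Lemma~\ref{key} gives an integer $k$ prime to $p$ with $k\,\Theta_{\m\mathfrak b}\in(\prod_{\q\in S}I_\q)\otimes\LL$. Finally $\Theta_{\m\mathfrak b}=\prod_{\mathfrak l\mid\mathfrak b}e_{\mathfrak l}\cdot\Theta_\m$ by \eqref{sum} and Lemma~\ref{local}~(ii), so $k\prod e_{\mathfrak l}$ is the required element.
\end{proof}

\end{document}
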